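\documentclass[10pt]{scrartcl}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\FV}{\mathfrak{F}^1_{\mathcal V}(r,\lambda)}
\newcommand{\FO}{\mathfrak{F}^0(r,\lambda)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1:}\\}{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}
\title{Immersions by Lipschitz graphs: compactness for arbitrary slope and codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We study immersions of $m$-manifolds which near every point are the graph of a $\lambda$-Lipschitz function over a ball of fixed radius. For $m\neq4$ we prove compactness under a volume bound, for every $\lambda$ and every codimension, with reparametrization by uniformly bi-Lipschitz diffeomorphisms. This removes Breuning's restriction $\lambda\le\frac14$. For $m=4$ we obtain the same result with bi-Lipschitz homeomorphisms, and with diffeomorphisms if $\lambda<1$ or if the graphs are taken over the tangent planes. We show that the unrestricted statement for $m=4$ would force every invertible homotopy $4$-sphere to have finite order.
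\end{abstract}

\section{Introduction}

J.\ Langer \cite{La} proved that closed surfaces in $\R^3$ with bounded area and $L^p$-bounded second fundamental form, $p>2$, subconverge after translation and reparametrization. P.\ Breuning \cite{B2} extended this to all dimensions and codimensions. In both proofs the curvature bound serves to write each immersion locally as a graph of small slope over a ball of fixed radius.

In \cite{B1} Breuning took such graph representations as the hypothesis. Let $\FV$ be the set of $C^1$-immersions $f:M^m\to\R^{m+k}$ of closed connected manifolds, with $0\in f(M)$ and $\vol(M)\le\mathcal V$, which near each point are the graph of a $\lambda$-Lipschitz function over a ball of radius $r$ in some $m$-plane. Let $\FO$ be the analogous set of continuous maps, without the volume bound (see Section 2). Breuning showed that $\FV$ is relatively compact in $\FO$ if $k=1$ or if $\lambda\le\frac14$. At the end of \cite[Section 6]{B1} he asked whether this holds for all $k$ and $\lambda$. We answer the question in every dimension except four. Each manifold carries the distance induced by its map to $\R^{m+k}$.

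\begin{theorem}[Compactness for arbitrary slope and codimension]\label{main}
Let $m\ne4$, and let $k,r,\lambda,\mathcal V$ be arbitrary. Let $f^i:M^i\to\R^{m+k}$ be a sequence in $\FV$. Then a subsequence, again indexed by $i$, admits $C$-bi-Lipschitz diffeomorphisms $\phi^i:M^1\to M^i$ such that $f^i\circ\phi^i$ converges uniformly to a map $f\in\FO$. The constant $C$ depends only on $m$ and $\lambda$.
\end{theorem}

In particular the maps $f^i\circ\phi^i$ are $C\sqrt{1+\lambda^2}$-Lipschitz in the graph charts of $f^1$, so we have compactness in the sense of \cite{B1}. Applying the theorem to a sequence of pairwise inequivalent manifolds gives the following consequence.

\begin{cor}\label{finite}
For $m\neq4$ there are finitely many manifolds in $\FV$ such that every other one is $C(m,\lambda)$-bi-Lipschitz diffeomorphic to one of them.
\end{cor}

Finiteness of the diffeomorphism types alone follows for $m\ne4$ from classical methods \cite{CK,GPW,KS}. Those methods give no bound on the derivatives of the diffeomorphisms, and obtaining such a bound is our main task. We proceed in two steps. The first works in all dimensions and needs no smoothness.

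\begin{theorem}[Compactness up to homeomorphism]\label{lip}
For every $m$, the conclusion of Theorem \ref{main} holds with $C(m,\lambda)$-bi-Lipschitz homeomorphisms $\phi^i$, for any sequence in $\FO$ of bounded volume.
\end{theorem}

This rests on Sullivan's deformation theorem \cite{Su}, in the quantitative form of Tukia and V\"ais\"al\"a \cite{TV1}. The argument is a version of the gluing construction of Cheeger and Kister \cite{CK}, whose Lipschitz analogue was developed by Alattar \cite{Al}. We arrange it so that the constant does not depend on the number of charts. The second step is a smoothing theorem.

\begin{theorem}[Smoothing with bounded distortion]\label{smooth}
Let $m\ne4$ and $L\ge1$. There is a constant $C(m,L)$ with the following property. If an $L$-bi-Lipschitz homeomorphism between closed smooth Riemannian $m$-manifolds is a uniform limit of diffeomorphisms, then it is a uniform limit of $C(m,L)$-bi-Lipschitz diffeomorphisms.
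\end{theorem}

Smoothing for $L$ close to $1$ is due to Shikata \cite{Sh}. For planar domains Daneri and Pratelli \cite{DP} obtained an explicit constant; ours is not explicit. Our proof uses the scheme of Carleson \cite{Ca} and Tukia--V\"ais\"al\"a \cite{TV2}, in which a map is corrected on boundedly many families of disjoint cells by means of finitely many local models. Here the finiteness comes from that of the homotopy groups of $\mathrm{Top}/\mathrm{O}$. For related work on manifolds of bounded geometry see \cite{At}.

In dimension four we obtain diffeomorphisms in two cases. The first includes Langer's original notion of an $(r,\lambda)$-immersion, for every $\lambda$.

\begin{theorem}\label{field}
For all $m$ and $k$, the conclusion of Theorem \ref{main} holds, with $C$ depending only on $\lambda$, under either of the following assumptions:
\begin{itemize}
\item[a)] for each $f^i$, the plane over which the graph is taken can be chosen to depend continuously on the point (for instance, it is the tangent plane);
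\item[b)] $\lambda<1$.
\end{itemize}
\end{theorem}

We do not decide the general case $m=4$, but we show that it contains a problem of four-dimensional topology. An oriented smooth homotopy $4$-sphere $\Sigma$ is \emph{invertible} if $\Sigma\#\Sigma'\cong S^4$ for some $\Sigma'$. The smooth Schoenflies conjecture says that $S^4$ is the only such sphere. It remains open; the recently announced exotic $4$-spheres discussed in \cite{Ve} are not invertible. To our knowledge it is also unknown whether invertible spheres have finite order under connected sum.

\begin{theorem}\label{schoen}
Let $m=4$, $k\ge4$, and let $\Sigma$ be an invertible homotopy $4$-sphere. There are $r,\lambda,\mathcal V$ such that, for all large $N$, the $N$-fold connected sum $\#^N\Sigma$ has an immersion in $\FV$. Hence, if $\FV$ contains only finitely many diffeomorphism types for all $r,\lambda,\mathcal V$, then every invertible homotopy $4$-sphere has finite order.
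\end{theorem}

\section{Definitions and preliminaries}

Let $n=m+k$, let $G_{n,m}$ be the Grassmannian of $m$-planes in $\R^n$, and let $\pi:\R^m\times\R^k\to\R^m$ be the projection. In a metric space, $B_\varrho(S)$ and $\overline B_\varrho(S)$ denote the open and closed $\varrho$-neighborhoods of a set or point $S$. We write $B_\varrho$ for $B_\varrho(0)\subset\R^m$. Inequalities such as $|\psi-\id|<\delta$ are meant at every point of the domain. Diffeomorphisms are smooth unless stated otherwise.

\medskip\noindent\textbf{Local graph representations}

\medskip\noindent Let $M$ be a closed connected $m$-manifold and $f:M\to\R^n$ continuous. (Without connectedness, components could escape to infinity.) Given $q\in M$ and $E\in G_{n,m}$, choose a Euclidean isometry $A$ with $A(0)=f(q)$ and $A(\R^m\times\{0\})=f(q)+E$. Put $\varphi=\pi\circ A^{-1}\circ f$, and let $U$ be the component of $\varphi^{-1}(B_r)$ containing $q$.

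\begin{defi}
The plane $E$ is admissible at $q$ if $A^{-1}\circ f$ maps $U$ bijectively onto the graph of a $\lambda$-Lipschitz function $u:B_r\to\R^k$. The set $\FO$ consists of all $f$ with $0\in f(M)$ that have an admissible plane at every point. The set $\FV$ consists of those $f\in\FO$ for which $M$ is smooth, $f$ is a $C^1$-immersion and $\vol(M)\le\mathcal V$.
\end{defi}

Our $\FO$ is that of \cite{B1}, and our $\FV$ contains that of \cite{B1}. Indeed, the bound on the Hilbert--Schmidt norm of $Du$ required there makes $u$ $\lambda$-Lipschitz. For an immersion, $\varphi:U\to B_r$ is then a proper local homeomorphism, and hence bijective.

For $f\in\FO$ let $d(x,y)$ be the infimum of the lengths of $f\circ\gamma$ over all curves $\gamma$ from $x$ to $y$, and let $\vol$ be the $m$-dimensional Hausdorff measure of $d$. For immersions these are the Riemannian distance and volume. By invariance of domain, $\chi=(\varphi|U)^{-1}:B_r\to U$ is a homeomorphism, which we call a \emph{chart at $q$}. With $\Lambda=\sqrt{1+\lambda^2}$ we have
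\begin{equation}\label{chart}
|a-b|\le d(\chi(a),\chi(b))\le\Lambda|a-b|,\qquad B_\varrho(q)\subset\chi(B_\varrho)\quad\text{for }\varrho\le r.
\end{equation}
The first inequality holds because $\varphi$ is $1$-Lipschitz, and the second follows by lifting a segment to the graph. The inclusion holds because a curve from $q$ of length less than $\varrho$ stays in $\varphi^{-1}(B_\varrho)$, and so in $U$.

\begin{lemma}\label{crit}
Let $f:M\to\R^n$ and $\chi:B_r\to M$ be continuous. Suppose $f(\chi(a))=A(a,u(a))$, where $A$ is a Euclidean isometry and $u$ is $\lambda$-Lipschitz with $u(0)=0$. Then the plane parallel to $A(\R^m\times\{0\})$ is admissible at $\chi(0)$.
\end{lemma}
\begin{proof}
We have $\varphi\circ\chi=\id$. So $\chi(B_r)$ is open, by invariance of domain, and connected. It is closed in $\varphi^{-1}(B_r)$, being the set on which $\chi\circ\varphi=\id$. Hence it equals $U$.
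\end{proof}

\noindent\textbf{Deformation of embeddings}

\medskip\noindent The first part of the next theorem is due to Edwards and Kirby \cite[Theorem 5.1]{EK}. The second is the quantitative form \cite[Section 3]{TV1} of Sullivan's theorem \cite{Su}; see also \cite[Section 6]{Al}. Both hold in every dimension.

\begin{theorem}\label{deform}
Let $U\subset\R^m$ be open, $K\subset U$ compact and $\eta>0$. There is $\delta>0$ such that every embedding $\psi:U\to\R^m$ with $|\psi-\id|<\delta$ agrees on $K$ with a homeomorphism $H$ of $\R^m$ satisfying $|H-\id|<\eta$. If $\psi$ is $L$-bi-Lipschitz, then $H$ can be chosen $L'$-bi-Lipschitz, where $L'$ depends only on $L$, $U$ and $K$.
\end{theorem}

We always use this with $K\subset\overline B_4$ and $U=B_a(K)$. The constants are then uniform in $K$:
\begin{equation}\label{unif}
\delta=\delta(m,a,\eta),\qquad L'=L'(m,a,L).
\end{equation}
To see this, fix a grid of closed cubes of diameter less than $a/2$. Replace $K$ by the union $Q$ of the cubes meeting it, and $U$ by $B_{a/2}(Q)$. Only finitely many sets $Q$ occur.

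\begin{lemma}\label{rel}
For $0<b<\frac1{10}$ and $\eta>0$ there is $\delta>0$ such that the following holds for every compact $Q\subset\R^m$. Let $\psi:B_3\to\R^m$ be an embedding with $|\psi-\id|<\delta$ and $\psi=\id$ on $B_3\cap B_{4b}(Q)$. Then there is a homeomorphism $H$ of $\R^m$ with $|H-\id|<\eta$ such that $H=\psi$ on $B_2$ and $H=\id$ on $B_{2b}(Q)\cup(\R^m\setminus B_3)$.
\end{lemma}
\begin{proof}
Take $\delta<b$ and put $D=\overline B_{2b}(Q)\cup(\R^m\setminus B_3)$. Every point of $B_{2+b}\cap B_{2b}(D)$ lies in $B_{4b}(Q)$ and is fixed by $\psi$. Hence the map equal to $\psi$ on $B_{2+b}$ and to the identity on $B_b(D)$ is well defined and injective. Apply Theorem \ref{deform} and (\ref{unif}) to it, with $K=\overline B_2\cup(D\cap\overline B_4)$ and $a=b$. The resulting $H$ fixes $\partial B_3$ pointwise, so $H(B_3)=B_3$. Redefine $H$ to be the identity outside $B_3$.
\end{proof}

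\noindent\textbf{Finiteness of smooth structures}

\medskip\noindent We use classical smoothing theory in the following form.

\begin{theorem}\label{KS}
Let $V$ be a topological manifold without boundary, of dimension $m\neq4$, with a distance $d$. Let $O\subset V$ be open with compact complement, and let $F\subset O$ be closed in $V$. Let $\mathcal S_1,\mathcal S_2,\dots$ be smooth structures on $V$ which agree on $O$. Then there is an infinite set $I$ of indices such that, for all $l,i\in I$ and $\eta>0$, there is a diffeomorphism $\kappa:(V,\mathcal S_l)\to(V,\mathcal S_i)$ with $\kappa=\id$ on $F$ and $d(\kappa,\id)<\eta$.
\end{theorem}

For $m\le3$ this is the relative approximation of homeomorphisms by diffeomorphisms \cite{Mo,Mu}, and all indices may be kept. For $m\ge5$ choose a compact smooth $m$-dimensional submanifold $P$ of $(V,\mathcal S_1)$, disjoint from $F$, whose interior contains $V\setminus O$. Concordance classes of smooth structures relative to $V\setminus\operatorname{int}P$ correspond to homotopy classes of maps $(P,\partial P)\to(\mathrm{Top}/\mathrm O,*)$, see \cite[Essay IV, \S10]{KS}. There are finitely many of these, since all homotopy groups of $\mathrm{Top}/\mathrm O$ are finite (\cite[Essay V, \S5]{KS}, \cite{KM}). So infinitely many $\mathcal S_i$ are concordant, and the theorem that concordance implies small isotopy \cite[Essay I, Theorem 4.1]{KS} provides $\kappa$.

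\section{The limit function and bi-Lipschitz homeomorphisms}\label{sec3}

In this section $m$ is arbitrary and $f^i:M^i\to\R^n$ is a sequence in $\FO$ with $\vol(M^i)\le\mathcal V$.

By (\ref{chart}), each ball of radius $\varrho\le r$ in $M^i$ has volume at least $\vol(B_{\varrho/\Lambda})$. So the $M^i$ are uniformly totally bounded and, being connected, have bounded diameter. By Gromov's compactness theorem \cite[Section 6]{Gr} we may embed them isometrically in one compact metric space $(Z,d)$. After passing to a subsequence, they converge in the Hausdorff distance to a compact connected set $X\subset Z$. The $f^i$ are $1$-Lipschitz and uniformly bounded. By Arzel\`a--Ascoli we may therefore assume that there is a $1$-Lipschitz map $f_\infty:X\to\R^n$ with
\begin{equation}\label{conv}
f^i(q^i)\to f_\infty(x)\quad\text{whenever } q^i\in M^i,\ q^i\to x.
\end{equation}
Neighborhoods of subsets of $X$ are taken in $X$, and likewise for $M^i$.

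\begin{lemma}\label{limit}
Let $q^i\to x\in X$ and let $\chi^i$ be a chart at $q^i$. A subsequence of $\chi^i$ converges uniformly to a map $\chi:B_r\to X$ satisfying (\ref{chart}) with $q=x$. Moreover, $X$ is a closed $m$-manifold and $f_\infty\in\FO$.
\end{lemma}
\begin{proof}
Write $f^i(\chi^i(a))=A^i(a,u^i(a))$. Along a subsequence $\chi^i\to\chi$, $A^i\to A$ and $u^i\to u$, and the inequalities in (\ref{chart}) pass to the limit. Let $y\in B_\varrho(x)$ and $y^i\to y$. For large $i$ we have $y^i=\chi^i(a^i)$ with $|a^i|\le d(q^i,y^i)$. Hence $y=\chi(a)$ for some $a$ with $|a|\le d(x,y)<\varrho$, which proves the inclusion in (\ref{chart}).

It follows that $\chi^{-1}$ maps $B_r(x)$ homeomorphically onto an open subset of $\R^m$. As $x$ is arbitrary, $X$ is a manifold. By (\ref{conv}) we have $f_\infty(\chi(a))=A(a,u(a))$ and $0\in f_\infty(X)$. Now apply Lemma \ref{crit}.
\end{proof}

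\begin{lemma}\label{homeo}
After passing to a subsequence, there are $L_*$-bi-Lipschitz homeomorphisms $h^i:X\to M^i$ with $\sup_x d(h^i(x),x)\to0$, where $L_*=L_*(m,\lambda)$.
\end{lemma}
\begin{proof}
By scaling assume $r=20$. Choose a maximal set of points $x_j\in X$ with mutual distances at least $1$. By Lemma \ref{limit} we may assume that, for each $j$, charts $\chi^i_j$ at points $q^i_j\to x_j$ converge to $\chi_j$. By (\ref{chart}), each ball $B_{10}(x_j)$ contains at most $J=J(m,\lambda)$ of the chosen points. So we can color the points with colors $1,\dots,J$ in such a way that distinct points of equal color have distance at least $10$.

Let $K_c$ be the union of the balls $\overline B_1(x_j)$ of color at most $c$, and put $\tau_c=4^{-c}$. Thus $K_0=\emptyset$ and $K_J=X$. We construct by induction, for large $i$, maps
\[
h^i_c:B_{\tau_c}(K_c)\to M^i
\]
which converge uniformly to the inclusion into $Z$ and are $L_c$-bi-Lipschitz with $L_c=L_c(m,\lambda)$. For $c=0$ there is nothing to do.

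Suppose $h^i_c$ is given, and let $x_j$ have color $c+1$. Put
\[
K=\chi_j^{-1}\bigl(\overline B_{\tau_c/2}(K_c)\cap\overline B_2(x_j)\bigr)\subset\overline B_2,\qquad a=\frac{\tau_c}{4\Lambda}.
\]
Then $\chi_j(B_a(K))\subset B_{\tau_c}(K_c)\cap B_3(x_j)$. For large $i$, the map $h^i_c$ sends this set into $B_4(q^i_j)\subset\chi^i_j(B_4)$. So
\[
\psi^i=(\chi^i_j)^{-1}\circ h^i_c\circ\chi_j
\]
is defined on $B_a(K)$. It is $\Lambda L_c$-bi-Lipschitz and converges uniformly to the identity. Theorem \ref{deform} and (\ref{unif}) give $L'$-bi-Lipschitz homeomorphisms $H^i$ of $\R^m$ with $H^i=\psi^i$ on $K$ and $H^i\to\id$ uniformly, where $L'=L'(m,a,\Lambda L_c)$. The maps
\[
\chi^i_j\circ H^i\circ\chi_j^{-1}:B_2(x_j)\to M^i
\]
are $\Lambda L'$-bi-Lipschitz, converge uniformly to the inclusion, and agree with $h^i_c$ on $B_2(x_j)\cap B_{\tau_c/2}(K_c)$.

The balls $B_2(x_j)$ of color $c+1$ are disjoint. So these maps, together with the restriction of $h^i_c$ to $B_{\tau_c/2}(K_c)$, define a single map. Let $h^i_{c+1}$ be its restriction to $B_{\tau_{c+1}}(K_{c+1})$. Two points of this set at distance less than $\tau_{c+1}$ lie both in $B_{\tau_c/2}(K_c)$ or both in one of the balls $B_2(x_j)$. For all other pairs, uniform convergence shows that the distance changes by a factor of at most $2$ when $i$ is large. Hence $L_{c+1}=\max\{2,L_c,\Lambda L'\}$ will do.

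Finally, $h^i=h^i_J$ embeds the closed $m$-manifold $X$ in the connected $m$-manifold $M^i$, so it is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lip}]
Take $\phi^i=h^i\circ(h^1)^{-1}$ and $f=f_\infty\circ(h^1)^{-1}$. By (\ref{conv}) and compactness, $f^i\circ\phi^i\to f$ uniformly. Since $\FO$ is invariant under composition with homeomorphisms of the domain, $f\in\FO$.
\end{proof}

\section{Smoothing with bounded distortion}

Throughout this section $m\ne4$. A smooth local diffeomorphism $g$ between Riemannian manifolds is called \emph{$T$-bounded} on a set $S$ if
\[
\|dg\|\le T,\qquad\|(dg)^{-1}\|\le T,\qquad\|\nabla dg\|\le T\qquad\text{at all points of }S.
\]
Compositions and inverses of such maps obey bounds depending only on the given bounds. The following lemma enlarges the set on which a map is bounded. It is essential that $\delta$ does not depend on $T$.

\begin{lemma}\label{local}
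Let $L\ge1$, $0<b<\frac1{10}$ and $0<\eta<1$. There is $\delta>0$, and for each $T\geq1$ there is $T'$, such that the following holds. Suppose that
\begin{itemize}
\item $h:B_6\to\R^m$ is $L$-bi-Lipschitz with $h(0)=0$,
\item $g:B_6\to\R^m$ is a smooth embedding with $|g-h|<\delta$,
\item $D\subset B_7$, and $g$ is $T$-bounded on $B_6\cap B_{10b}(D)$.
\end{itemize}
Then there is a diffeomorphism $\theta$ of $\R^m$, with $\theta=\id$ outside $B_4$ and $|\theta-\id|<\eta$, such that $g\circ\theta$ is $T'$-bounded on $B_1\cup(B_6\cap B_b(D))$.
\end{lemma}
\begin{proof}
Let $\delta_1$ be the constant of Lemma \ref{rel} for $b$ and $\eta/4$, and put
\[
\delta=\frac1{5L}\min\Bigl\{\delta_1,\,b,\,\frac\eta4\Bigr\}.
\]
Suppose that for some $T$ there is no $T'$. Then there are data $(h_i,g_i,D_i)$ for which the conclusion fails with $T'=i$. We pass to subsequences without renumbering.

Fix a grid of closed cubes of diameter less than $b$. We may assume that the union $Q$ of the cubes meeting $D_i$ is independent of $i$. Then all $g_i$ are $T$-bounded on $W=B_6\cap B_{9b}(Q)$. By Arzel\`a--Ascoli we may assume that $|h_i-h_j|<\delta$ for all $i,j$, and that $g_i$ converges in $C^1$ on compact subsets of $W$.

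\medskip\noindent\textbf{Step 1: The maps $\psi_{ij}=g_i^{-1}\circ g_j$.} Let $x\in B_5$. On the sphere $|y-x|=4L\delta$ we have $|h_i(y)-h_i(x)|\ge4\delta$, whereas $g_i(y)-g_j(x)$ differs from $h_i(y)-h_i(x)$ by less than $3\delta$. The injective map $h_i-h_i(x)$ has degree $\pm1$ on the enclosed ball. Hence $g_i(y)=g_j(x)$ has a solution in that ball. Thus $\psi_{ij}$ is a smooth embedding defined on $B_5$, and
\begin{equation}\label{close}
|\psi_{ij}-\id|<4L\delta<b.
\end{equation}

\noindent\textbf{Step 2: Making the maps agree near $Q$.} Choose a smooth function $\zeta:\R^m\to[0,1]$ with compact support in $B_4\cap B_{6b}(Q)$ and with $\zeta=1$ on $B_3\cap B_{4b}(Q)$. For $x\in\spt\zeta$ the ball $\overline B_b(x)$ lies in $W$. So $T$-boundedness and the inverse function theorem give
\[
g_i(B_\varrho(x))\supset B_{\varrho/(2T)}(g_i(x))\qquad\text{for }\varrho\le\min\{b,(2T^2)^{-1}\}.
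\]
As $g_i$ is injective, $\psi_{ij}\to\id$ uniformly on $\spt\zeta$ as $i,j\to\infty$. From $D\psi_{ij}=(Dg_i\circ\psi_{ij})^{-1}Dg_j$ we see that the convergence is in $C^1$, and that the second derivatives are uniformly bounded there.

Fix a large $j$ and discard finitely many $i$. Then the maps
\[
\sigma_i=\id+\zeta\cdot(\psi_{ij}-\id)
\]
satisfy $|\sigma_i-\id|<\delta$ and $\|D\sigma_i-\id\|\le\frac12$, and have uniformly bounded second derivatives. They are diffeomorphisms of $\R^m$, equal to the identity outside $B_4$. Since $\sigma_i$ maps $B_6\cap B_b(Q)$ into $W$, there is a $T_1$ independent of $i$ such that
\begin{equation}\label{T1}
g_i\circ\sigma_i\ \text{ is $T_1$-bounded on }B_6\cap B_b(Q).
\end{equation}
The smooth embedding $\psi_i=\sigma_i^{-1}\circ\psi_{ij}:B_3\to\R^m$ is the identity on $B_3\cap B_{4b}(Q)$. By (\ref{close}) it satisfies $|\psi_i-\id|<5L\delta\le\delta_1$, and by definition
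\begin{equation}\label{same}
g_i\circ\sigma_i\circ\psi_i=g_j\quad\text{on }B_3.
\end{equation}

\noindent\textbf{Step 3: Making the maps agree on $B_1$.} Lemma \ref{rel} gives homeomorphisms $H_i$ of $\R^m$ with $|H_i-\id|<\eta/4$, equal to $\psi_i$ on $B_2$ and to the identity on $B_{2b}(Q)\cup(\R^m\setminus B_3)$. Let $\mathcal S_i$ be the pullback of the standard smooth structure by $H_i$. Put
\[
O=B_2\cup B_{2b}(Q)\cup(\R^m\setminus\overline B_3),\qquad F=\overline B_{3/2}\cup\overline B_b(Q)\cup(\R^m\setminus B_4).
\]
Each $\mathcal S_i$ is standard on $O$. Theorem \ref{KS} yields an infinite set $I$ of indices, an index $l\in I$, and for $i\in I$ diffeomorphisms $\kappa_i:(\R^m,\mathcal S_l)\to(\R^m,\mathcal S_i)$ with $\kappa_i=\id$ on $F$ and $|\kappa_i-\id|<\eta/4$. Then
\[
\theta_i=\sigma_i\circ H_i\circ\kappa_i\circ H_l^{-1}
\]
is a diffeomorphism for the standard structure. It is the identity outside $B_4$, and $|\theta_i-\id|<\delta+\frac34\eta\le\eta$.

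On $B_b(Q)\supset B_b(D_i)$ we have $\theta_i=\sigma_i$, so (\ref{T1}) applies to $g_i\circ\theta_i$. For $x\in B_1$, the point $y=H_l^{-1}(x)$ lies in $B_{3/2}$. Thus $x=\psi_l(y)$ and $\kappa_i(y)=y$, and (\ref{same}) gives
\[
g_i(\theta_i(x))=g_i(\sigma_i(\psi_i(y)))=g_j(y)=g_l(\sigma_l(x)).
\]
The single embedding $g_l\circ\sigma_l$ is $T_2$-bounded on $\overline B_1$ for some $T_2$. Hence the conclusion of the lemma holds for every $i\in I$ with $T'=\max\{T_1,T_2\}$. For large $i$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Let $h:M\to M'$ be the given homeomorphism. Multiply both metrics by the same constant, so large that all normal coordinate maps $B_{100L}\to M$ and $B_{100L}\to M'$ are $2$-bi-Lipschitz and $2$-bounded. Bi-Lipschitz constants of maps $M\to M'$ do not change. As the factor may be arbitrarily large, it suffices to find a $C(m,L)$-bi-Lipschitz diffeomorphism $g$ with $d(g,h)<1$.

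Choose a maximal set of points $p_j\in M$ with mutual distances at least $\frac12$. Color them with $J=J(m)$ colors so that distinct points of equal color have distance at least $20$. Let $D_c$ be the union of the balls $B_{1/2}(p_j)$ of color at most $c$, and put $a_c=40^{-c}$. Define $\delta_J=1$ and, by downward induction,
\[
\delta_c=\tfrac12\min\{\delta_{c+1},\delta\},
\]
where $\delta$ is the constant of Lemma \ref{local} for the parameters $4L$, $b=a_c/20$ and $\eta=\delta_{c+1}/(4L)$. We construct diffeomorphisms $g_c:M\to M'$ such that
\begin{equation}\label{ind}
d(g_c,h)<\delta_c,\qquad g_c\text{ is $T_c$-bounded on }B_{a_c}(D_c),\qquad T_c=T_c(m,L).
\end{equation}
Since $D_0=\emptyset$, the hypothesis on $h$ provides $g_0$.

Let $g_c$ be given and let $p_j$ have color $c+1$. Let $e$ and $e'$ be normal coordinate maps centered at $p_j$ and $h(p_j)$. On $B_6$, the map $\hat h=e'^{-1}\circ h\circ e$ is $4L$-bi-Lipschitz and fixes $0$. The embedding $\hat g=e'^{-1}\circ g_c\circ e$ satisfies $|\hat g-\hat h|<2\delta_c\le\delta$. Put $D=B_7\cap e^{-1}(D_c)$. Since $10b=a_c/2$, the map $e$ sends $B_6\cap B_{10b}(D)$ into $B_{a_c}(D_c)$. So $\hat g$ is bounded on this set, with a bound depending only on $m$ and $T_c$.

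Let $\theta$ be given by Lemma \ref{local}, and replace $g_c$ on $B_6(p_j)$ by $g_c\circ e\circ\theta\circ e^{-1}$. The balls $B_6(p_j)$ of color $c+1$ are disjoint, and nothing changes outside the balls $B_4(p_j)$. So we obtain a diffeomorphism $g_{c+1}$ with
\[
d(g_{c+1},h)<\delta_c+2L\eta\le\delta_{c+1}.
\]
Because $a_{c+1}=b/2$, we have
\[
B_6(p_j)\cap B_{a_{c+1}}(D_{c+1})\subset e\bigl(B_1\cup(B_6\cap B_b(D))\bigr),
\]
and on this set Lemma \ref{local} bounds $g_{c+1}$. The remaining points of $B_{a_{c+1}}(D_{c+1})$ lie in $B_{a_c}(D_c)$, and $g_{c+1}=g_c$ near them. This proves (\ref{ind}) for $c+1$.

As $D_J=M$, the diffeomorphism $g=g_J$ is $T_J$-bi-Lipschitz, and $d(g,h)<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$, $f_\infty$ and $h^i$ be as in Section \ref{sec3}. Pull back the smooth structure of $M^i$ to $X$ by $h^i$, and apply Theorem \ref{KS} with $O=F=\emptyset$. After passing to a subsequence, each map $h^i\circ(h^1)^{-1}$ is a uniform limit of diffeomorphisms of the form $h^i\circ\kappa\circ(h^1)^{-1}$.

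Choose on each $M^i$ a smooth Riemannian metric whose distance is within a factor $2$ of $d$. For these metrics $h^i\circ(h^1)^{-1}$ is $4L_*^2$-bi-Lipschitz. Theorem \ref{smooth} gives diffeomorphisms $\phi^i:M^1\to M^i$ which are $4C(m,4L_*^2)$-bi-Lipschitz for $d$ and satisfy $d(\phi^i,h^i\circ(h^1)^{-1})<1/i$. Since $f^i$ is $1$-Lipschitz, $f^i\circ\phi^i$ converges uniformly to $f=f_\infty\circ(h^1)^{-1}\in\FO$.
\end{proof}

\section{Projection along a transverse field}

We now prove Theorem \ref{field}, so $m$ is arbitrary again. As in \cite{La,B1}, we project one manifold onto the others along a field of transverse planes, a method going back to Cairns and Whitehead \cite{Wh}. We do not average the planes. Instead, we take the field from one fixed member of the sequence.

Identify $G_{n,m}$ with the manifold of orthogonal projections of rank $m$, and measure distances in the operator norm.

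\begin{lemma}
Under the assumptions of Theorem \ref{field} there are $c=c(\lambda)\in(0,1]$ and continuous maps $P^i:M^i\to G_{n,m}$ with
\begin{equation}\label{trans}
|P^i(q)(f^i(y)-f^i(z))|\ge c\,d(y,z)\qquad\text{for all }q\in M^i,\ y,z\in B_r(q).
\end{equation}
\end{lemma}
\begin{proof}
In case a) project onto the admissible plane. By (\ref{chart}) we may take $c=1/\Lambda$.

In case b) project onto the tangent plane. Let $E$ be admissible at $q$, and put $\alpha=\arctan\lambda<\frac\pi4$. The vector $f^i(y)-f^i(z)$ makes an angle at most $\alpha$ with $E$. Every vector of $E$ makes an angle at most $\alpha$ with the tangent plane at $q$. So we may take $c=\cos(2\alpha)/\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{field}]
Let $X$, $f_\infty$ and $h^i$ be as in Section \ref{sec3}. We may assume that the graphs of the $P^i$ converge in the Hausdorff distance of $Z\times G_{n,m}$. Fix a large $j$ and put $P=P^j\circ h^j$. Then for all $i\ge j$ and $x\in X$ there is $q\in M^i$ with
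\[
d(q,x)<\tfrac r4,\qquad\|P^i(q)-P(x)\|<\tfrac c4.
\]
Approximate $P$ uniformly by a matrix-valued Lipschitz map on $X$. Transfer this map to $M^l$ by $h^l$, smooth it, and project it back to $G_{n,m}$. We obtain smooth maps $\Pi^l:M^l\to G_{n,m}$ with $\|\Pi^l\circ h^l-P\|<\frac c4$, whose Lipschitz constants are bounded by a number $\ell$ independent of $l$. For large $l$ we have $d(h^l,\id)<\frac r4$. Then (\ref{trans}) implies, for all $i\ge l$ and $p\in M^l$,
\begin{equation}\label{trans2}
|\Pi^l(p)(f^i(y)-f^i(z))|\ge\tfrac c2\,d(y,z)\quad\text{if }y,z\in M^i,\ d(y,p)<\tfrac r2,\ d(z,p)<\tfrac r2.
\end{equation}

Choose $\varepsilon>0$ such that $\varepsilon'=5\varepsilon/c$ satisfies $\varepsilon'\le r/16$ and $\ell\varepsilon'\le c/4$. Fix $l$ so large that, for all $i\ge l$ and $p\in M^l$, the point $y_0=h^i((h^l)^{-1}(p))$ satisfies
\[
d(y_0,p)<\varepsilon,\qquad|f^i(y_0)-f^l(p)|<\varepsilon.
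\]
Write $\Pi=\Pi^l$, and consider $G(y)=\Pi(p)(f^i(y)-f^l(p))$ on $\{y\in M^i:d(y,p)<r/2\}$. By (\ref{trans2}), $G$ is an injective, hence open, map into the image of $\Pi(p)$. Moreover $|G(y_0)|<\varepsilon$, while $|G(y)|>\varepsilon$ if $d(y,y_0)=4\varepsilon/c$. So $|G|$ attains its minimum over $\overline B_{4\varepsilon/c}(y_0)$ at an interior point, and this minimum is zero. Let $\phi^i(p)$ be the unique zero of $G$. With $w(p)=f^i(\phi^i(p))-f^l(p)$ we have
\[
\Pi(p)w(p)=0,\qquad|w(p)|\le\varepsilon',\qquad d(\phi^i(p),p)\le\varepsilon'.
\]

Let $p,p'\in M^l$ with $d(p,p')<r/4$, and put $y=\phi^i(p)$, $y'=\phi^i(p')$. Then
\[
\Pi(p)(f^i(y')-f^i(y))-\Pi(p)(f^l(p')-f^l(p))=(\Pi(p)-\Pi(p'))w(p'),
\]
and the right side has norm at most $\frac c4d(p,p')$. Applying (\ref{trans2}) to $f^i$ and to $f^l$, and using that both are $1$-Lipschitz, we find
\[
\tfrac c4\,d(p,p')\le d(y,y')\le\tfrac4c\,d(p,p').
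\]
For $d(p,p')\ge r/4$ the same estimate follows from $d(\phi^i,\id)\le r/16$. So $\phi^i:M^l\to M^i$ is $\frac4c$-bi-Lipschitz, and it is onto by invariance of domain.

Near a point $p_0$, the map $\phi^i$ is defined by the $C^1$-equation $\Pi(p_0)\Pi(p)(f^i(y)-f^l(p))=0$ in the image of $\Pi(p_0)$. Its derivative in $y$ is invertible by (\ref{trans2}). By the implicit function theorem $\phi^i$ is $C^1$, and being bi-Lipschitz it is a $C^1$-diffeomorphism. A small $C^1$-perturbation makes it smooth and $\frac5c$-bi-Lipschitz.

By Arzel\`a--Ascoli, a subsequence of $\phi^i$ converges uniformly to a bi-Lipschitz map $\phi:M^l\to X$, which is again onto. Then $f^i\circ\phi^i\to f_\infty\circ\phi\in\FO$ uniformly. Renumber so that $l=1$.
\end{proof}

\section{The case of dimension four}

It remains to prove Theorem \ref{schoen}. We use a finite version of Mazur's swindle \cite{Ma}: the chain $\Sigma\#\Sigma'\#\Sigma\#\cdots\#\Sigma$ can be cancelled starting from either end. The two cancellations will supply the two planes over which our immersion is a graph.

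\begin{proof}[Proof of Theorem \ref{schoen}]
It suffices to treat $k=4$, since $\R^8\subset\R^{4+k}$. Below, $C$ denotes constants independent of $N$.

\medskip\noindent\textbf{Step 1: The manifolds.} Let $I=[0,1]$ and $\Sigma\#\Sigma'\cong S^4$. Put $Y=I^4\#\Sigma$ and $Y'=I^4\#\Sigma'$, with metrics that are Euclidean near the boundary. Stacking $Y$ and $Y'$ in either order gives $(I^3\times[0,2])\#\Sigma\#\Sigma'$. By the disc theorem \cite{Pa}, each of the two stacks has a diffeomorphism onto $I^3\times[0,2]$ which is the identity near the boundary. Fix these two diffeomorphisms. Fix also a smooth map $Y\to I^4$ which is the identity near the boundary; it exists because $I^4$ is convex.

Give $S^4=\R^4\cup\{\infty\}$ a metric that is Euclidean near $I^4$. Divide $I^4$ into cubes of side $\varepsilon=1/(2N+1)$, and select $N$ of the vertical columns. In each selected column replace the cubes, from bottom to top, by copies of $Y,Y',Y,\dots,Y',Y$ scaled by $\varepsilon$. Each column contributes one summand $\Sigma$, so the resulting Riemannian manifold $M_N$ is diffeomorphic to $\#^N\Sigma$. There are at most $\varepsilon^{-4}$ new cells, each of volume at most $C\varepsilon^4$. Hence $\vol(M_N)\le C$.

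\medskip\noindent\textbf{Step 2: Two maps to $S^4$.} Define smooth maps $\alpha_1,\alpha_2:M_N\to S^4$, equal to the identity outside the selected columns, as follows. For $\alpha_1$, group the cells of each column in pairs $(1,2),\dots,(2N-1,2N)$. Use the scaled diffeomorphisms on these pairs, and the scaled map $Y\to I^4$ on the top cell. For $\alpha_2$, use the pairs $(2,3),\dots,(2N,2N+1)$, and the map $Y\to I^4$ on the bottom cell. Then
\[
\|d\alpha_\nu\|\le C,\qquad d(\alpha_1,\alpha_2)\le4\varepsilon.
\]
Fix disjoint compact neighborhoods $\Delta_1$ of $I^3\times\{1\}$ and $\Delta_2$ of $I^3\times\{0\}$. Put $O_\nu=S^4\setminus\Delta_\nu$ and $s=\frac14\dist(\Delta_1,\Delta_2)$. For large $N$, the map $\alpha_\nu:\alpha_\nu^{-1}(O_\nu)\to O_\nu$ is a diffeomorphism whose inverse has derivative bounded by $C$. Moreover, once $4\varepsilon<s$, every $q\in M_N$ satisfies
\begin{equation}\label{far}
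\dist(\alpha_\nu(q),\Delta_\nu)\ge s\qquad\text{for }\nu=1\text{ or }\nu=2.
\end{equation}

\noindent\textbf{Step 3: The immersions.} Cutting off a stereographic projection, we find smooth maps $F_\nu:S^4\to\R^4$ which embed a neighborhood of $\overline{O_\nu}$. Choose $r>0$ such that $B_r(F_\nu(z))\subset F_\nu(O_\nu)$ whenever $\dist(z,\Delta_\nu)\ge s$. Put
\[
f_N=(F_1\circ\alpha_1,\,F_2\circ\alpha_2):M_N\to\R^4\times\R^4.
\]
Let $q\in M_N$, and suppose (\ref{far}) holds with $\nu=1$; the other case is symmetric. Then
\[
\chi(a)=\alpha_1^{-1}\circ(F_1|O_1)^{-1}\bigl(F_1(\alpha_1(q))+a\bigr),\qquad a\in B_r,
\]
is a smooth embedding with $\chi(0)=q$ and $\|d\chi\|\le C$. We have
\[
f_N(\chi(a))=f_N(q)+(a,u(a)),\qquad u=F_2\circ\alpha_2\circ\chi-F_2(\alpha_2(q)),
\]
and $\|Du\|\le\lambda$ for a $\lambda$ independent of $N$ and $q$. So $f_N$ is an immersion, and by Lemma \ref{crit} it has an admissible plane at every point. Since $\|df_N\|\le C$, the induced volume is at most some $\mathcal V$ independent of $N$. After a translation, $f_N\in\FV$.

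If $\FV$ contains finitely many diffeomorphism types, then it contains finitely many oriented ones. So $\#^N\Sigma\cong\#^{N'}\Sigma$ as oriented manifolds for some $N<N'$. Adding $N$ copies of $\Sigma'$ to both sides gives $\#^{N'-N}\Sigma\cong S^4$.
\end{proof}

Together with \cite{B1}, our results leave Breuning's question open only for $m=4$, $k\ge2$ and $\lambda\ge1$, and there only as to whether the homeomorphisms of Theorem \ref{lip} can be replaced by diffeomorphisms. The assumption $m\ne4$ entered our proof solely through Theorem \ref{KS}. For $k\ge4$, a positive answer for all $\lambda$ would exclude counterexamples of infinite order to the smooth Schoenflies conjecture. For $k=2,3$ we know neither a proof nor such an implication.

\end{document}
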